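\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\forb}{\mathrm{forb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{On the number of $C$-free hypergraphs for linear cycles $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_\ell^r$ be the $r$-uniform linear cycle with $\ell$ edges. We show that for all $r,\ell\ge3$, the number of $C_\ell^r$-free $r$-uniform hypergraphs on $[n]$ is $2^{(1+o(1))\lfloor(\ell-1)/2\rfloor\binom{n}{r-1}}$. This answers a question of Balogh, Narayanan, and Skokan, which Jiang and Longbrake had settled for $r\ge5$. For $r\ge 4$ and $\ell\ge5$ we also obtain an asymptotic formula for the number itself, together with the typical structure. Part of the proof resembles the multiphase container method with blow-ups that Balogh, Garcia, and Wigal developed for tree posets.\\

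\noindent\textbf{Keywords} Hypergraph, Linear Cycle, Expansion, Enumeration, Containers
\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a family of $r$-element sets, called edges. An $r$-graph is \textit{$H$-free} if it contains no copy of the $r$-graph $H$, where we assume that $H$ has no isolated vertices. We write $\ex(n,H)$ for the largest size of an $H$-free $r$-graph on $[n]$, and $\forb(n,H)$ for the number of $H$-free $r$-graphs on $[n]$.

The \textit{$r$-uniform expansion} of a graph $F$ is obtained by adding $r-2$ new vertices to each edge of $F$, with disjoint sets of new vertices for different edges. The \textit{linear cycle} $C_\ell^r$ is the expansion of the cycle of length $\ell$. Throughout the paper we set
$$t=\left\lfloor\frac{\ell-1}{2}\right\rfloor .$$
No $t$ vertices meet all edges of $C_\ell^r$, so the $r$-sets that meet a fixed $t$-set form a $C_\ell^r$-free $r$-graph. By results of Frankl and F\"uredi \cite{FF}, F\"uredi and Jiang \cite{FJ}, and Kostochka, Mubayi, and Verstra\"ete \cite{KMV}, this is asymptotically optimal: for all $r,\ell\ge3$,
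\begin{equation}\label{eq:ex}
\ex(n,C_\ell^r)=(t+o(1))\binom{n}{r-1}.
\end{equation}

Taking subgraphs of an extremal example gives $\forb(n,H)\ge2^{\ex(n,H)}$. When $H$ is not $r$-partite, this exponent is asymptotically correct \cite{EFR,NRS}. For $r$-partite $H$ the answer varies. Morris and Saxton \cite{MS} showed that the exponent is incorrect for the graph $C_6$, while very recently Yang \cite{Yang} showed that it is correct for $C_4$.

The enumeration problem for linear cycles was first studied by Mubayi and Wang \cite{MW}, who conjectured that $\forb(n,C_\ell^r)=2^{\Theta(n^{r-1})}$ and proved this for $r=3$ and even $\ell$. After progress by Han and Kohayakawa \cite{HK}, the conjecture was proved by Balogh, Narayanan, and Skokan \cite{BNS}; see also \cite{FMS}. They asked for the constant in the exponent.

\begin{ques}\label{q:BNS}\cite{BNS}
Is it true that $\forb(n,C_\ell^r)=2^{(1+o(1))\ex(n,C_\ell^r)}$ for all $r,\ell\ge3$?
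\end{ques}

Jiang and Longbrake \cite{JL} answered Question~\ref{q:BNS} affirmatively for $r\ge5$, as part of a theorem on hypertrees in which every edge has two vertices of degree one. To our knowledge the cases $r=3$ and $r=4$ have remained open. Our main result answers the question in full.

\begin{thm}\label{thm:main}
For all $r,\ell\ge3$, the number of $C_\ell^r$-free $r$-graphs on $[n]$ is
$$2^{(t+o(1))\binom{n}{r-1}}.$$
\end{thm}

Most of the work is in the case $r=3$. For $r\ge4$ we use the following general bound, which requires no knowledge of the extremal number.

\begin{thm}\label{thm:general}
Let $1\le d<r$, and let $H$ be an $r$-graph in which every edge contains at most $d$ vertices of degree greater than one. Then there are $2^{O(n^d\log n)}$ maximal $H$-free $r$-graphs on $[n]$. Consequently,
$$\forb(n,H)\le2^{\ex(n,H)+O(n^d\log n)}.$$
\end{thm}

In particular, the tree structure assumed in \cite{JL} is not needed for counting.

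\begin{cor}\label{cor:general}
Let $r\ge 3$, and let $H$ be an $r$-graph such that every edge has at least two vertices of degree one and no vertex lies in all edges. Then $\forb(n,H)=2^{(1+o(1))\ex(n,H)}$.
\end{cor}

\begin{proof}
The $r$-sets through a fixed vertex form an $H$-free $r$-graph, so $\ex(n,H)\ge\binom{n-1}{r-1}$. Now apply Theorem~\ref{thm:general} with $d=r-2$.
\end{proof}

For $r\ge4$, Corollary~\ref{cor:general} covers the expansion of every graph that is not a star. For linear cycles, Theorem~\ref{thm:general} also leads to an asymptotic formula.

\begin{thm}\label{thm:typical}
Let $r\ge4$ and $\ell\ge5$, and put $s=\binom nr-\binom{n-t}{r}$.
\begin{enumerate}[(i)]
\item If $\ell$ is odd, then $\forb(n,C_\ell^r)=(1+o(1))\binom nt2^{s}$. Almost every $C_\ell^r$-free $r$-graph on $[n]$ has a set of $t$ vertices meeting all its edges.
\item If $\ell$ is even, then $\forb(n,C_\ell^r)=(1+o(1))\binom nt\binom n2 2^{s+\binom{n-t-2}{r-2}}$. Almost every $C_\ell^r$-free $r$-graph on $[n]$ has a $t$-set $L$ and a pair $P$ such that each edge meets $L$ or contains $P$.
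\end{enumerate}
\end{thm}

We do not determine the typical structure when $r=3$ or $\ell\le4$.

Our strategy has parallels with the work of Balogh, Garcia, and Wigal \cite{BGW} on tree posets. They avoid balanced supersaturation by working with a blow-up of the forbidden object, in which each element has many substitutes and embedding can be done greedily. Their containers are refined in phases until no such blow-up remains. In an expansion, the vertices of degree one are the ones with substitutes. For $r\ge4$ it is cheap to record which substitutions are available, so one phase suffices. For $r=3$ this record takes $\Theta(n^2\log n)$ bits, which is more than the main term. When $\ell\ge4$, we instead record the pairs of very large codegree, use them to find substitutes for vertices of degree two, and then run a graph container algorithm in each link.Section~\ref{sec:prel} collects the results we quote, followed by our embedding lemmas and our container lemmas. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:typical} in Section~\ref{sec:typical}.

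\section{Preliminaries}\label{sec:prel}

Implicit constants may depend on $r$, $\ell$, and $H$, and $n$ is assumed to be large. We often use that an $N$-element set has at most $(eN/m)^m$ subsets of size at most $m$, for $0<m\le N$. The \textit{codegree} of a pair in a $3$-graph is the number of edges containing it. The \textit{shadow} is the graph of pairs with positive codegree. Besides \eqref{eq:ex}, we quote five results.

\begin{thm}\label{thm:bol}\cite{Bol}
Let $A_1,\dots,A_m$ be sets of size at most $a$ and $B_1,\dots,B_m$ be sets of size at most $b$. If $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $m\le\binom{a+b}{a}$.
\end{thm}

\begin{thm}\label{thm:RS}\cite{RS}
A $C_3^3$-free $3$-graph on $[n]$ with all codegrees at most one has $o(n^2)$ edges.
\end{thm}

Our digraphs have no loops or repeated arcs, but may contain both $x\to y$ and $y\to x$. The next statement is the counting theorem of K\"uhn, Osthus, Townsend, and Zhao, combined with the extremal number $\lfloor n^2/2\rfloor$ of the directed triangle \cite{BH}.

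\begin{thm}\label{thm:KOTZ}\cite{KOTZ}
There are $2^{n^2/2+o(n^2)}$ digraphs on $[n]$ with no directed cycle of length three.
\end{thm}

The last two results are needed only for Theorem~\ref{thm:typical}. An $r$-graph is \textit{$2$-intersecting} if any two of its edges share at least two vertices.

\begin{thm}\label{thm:stab}\cite{KMV}
Let $r\ge3$ and $\ell\ge4$. If $\Gamma$ is a $C_\ell^r$-free $r$-graph on $[n]$ with $(t+o(1))\binom n{r-1}$ edges, then some set of $t$ vertices meets all but $o(n^{r-1})$ edges of $\Gamma$.
\end{thm}

\begin{thm}\label{thm:BDDLS}\cite{BDDLS}
For fixed $r\ge3$, there are $(1+o(1))\binom n22^{\binom{n-2}{r-2}}$ $2$-intersecting $r$-graphs on $[n]$.
\end{thm}

\subsection{Embedding tools}

In this subsection $r=3$. We start with a standard lemma, see e.g.\ \cite{KMV}.

\begin{lemma}\label{lem:peel}
Let $\ell\ge3$, and let $G$ be a $C_\ell^3$-free $3$-graph on $[n]$. Then each edge of $G$ can be assigned to one of its pairs so that every pair receives fewer than $2\ell$ edges. In particular, $|G|\le\ell n^2$.
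\end{lemma}

\begin{proof}
It suffices to show that every nonempty $G'\subseteq G$ has a pair of positive codegree less than $2\ell$, since we can then remove the edges through such pairs one pair at a time. Suppose $G'$ has no such pair. Its shadow contains a triangle. Any cycle of length less than $\ell$ in the shadow can be lengthened, by replacing an edge $xy$ with a path $xzy$, where $xyz\in G'$ and $z$ is a new vertex. So the shadow contains a cycle of length $\ell$. Choosing a new third vertex for each pair of this cycle gives a copy of $C_\ell^3$, a contradiction.
\end{proof}

The next lemma gives a polynomial saving when the codegrees are small. Its treatment of odd cycles is similar to an argument of Gishboliner, Shapira, and Wigderson \cite{GSW} for graphs with many edge-disjoint triangles.

\begin{lemma}\label{lem:spread}
Let $\ell\ge4$ and $\Delta\ge1$. If $G$ is a $C_\ell^3$-free $3$-graph on $[n]$ with all codegrees at most $\Delta$, then $|G|=O(n^{3/2}\Delta^{1/2})$.
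\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:peel}, keep one assigned edge for each pair that receives one, and pass to a large bipartite graph of such pairs. We obtain a bipartite graph $\Lambda$ with parts $A,B$ and $m\ge|G|/(4\ell)$ edges, together with distinct triples $\tau(xy)=\{x,y,c(xy)\}\in G$ for $xy\in\Lambda$. We call $c(xy)$ the \textit{color} of $xy$.

For $v\in B$, count the edges of $\Lambda$ that have an end in $N_\Lambda(v)$. These counts sum to $\sum_{x\in A}\deg_\Lambda(x)^2\ge m^2/n$. Fix a vertex $v$ with at least $m^2/n^2$ such edges. From these edges, discard each $xy$ with $x\in N_\Lambda(v)$ for which $\tau(xy)$ contains $v$ or $c(xv)$. This discards at most $2n\Delta$ edges, and every remaining edge satisfies
\begin{equation}\label{eq:meet}
\tau(xy)\cap\tau(xv)=\{x\}.
\end{equation}
Next, repeatedly discard all edges at a vertex of degree less than $5\ell\Delta$, and all edges of a color used fewer than $5\ell\Delta$ times. This discards at most $10\ell n\Delta$ edges. We show that nothing remains. This gives $m^2/n^2\le(10\ell+2)n\Delta$, which proves the lemma.

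Suppose a nonempty graph $\Lambda'$ remains. We build a linear cycle, writing $W$ for the set of vertices used so far, so that $|W|\le2\ell$. We use the following consequence of the codegree bound: for any vertex $u$, at most $2\ell\Delta$ triples of $G$ contain $u$ and meet $W\setminus\{u\}$.

Take $x_1y_1\in\Lambda'$ with $x_1\in A$, and start with the triples $\tau(vx_1)$ and $\tau(x_1y_1)$. By \eqref{eq:meet} they form a linear path from $v$ to $y_1$. If $\ell$ is odd, let $z=c(x_1y_1)$, and choose $x'y'\in\Lambda'$ of color $z$, with $y'\in B$, such that $\tau(x'y')\cap W=\{z\}$. Adding this triple gives a linear path from $v$ to $y'$.

In both cases the path ends at a vertex of $B$ that belongs to $\Lambda'$, and the number of triples still to be added is even and at least two. Extend the path along edges of $\Lambda'$, each new triple meeting $W$ only in the current end, until it has $\ell-1$ triples. By parity it then ends at some $x\in N_\Lambda(v)$. In the step that chooses $x$, we also require that $\tau(xv)$ meets the previously used vertices only in $v$. Each step excludes at most $4\ell\Delta$ of at least $5\ell\Delta$ choices, so all steps are possible. By \eqref{eq:meet}, the triple $\tau(xv)$ meets the last triple only in $x$. It therefore closes a copy of $C_\ell^3$, a contradiction.
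\end{proof}

For the rest of this subsection, let $\ell\ge4$, let $G$ be a $C_\ell^3$-free $3$-graph on $[n]$, and put
$$\gamma=\frac1{20\ell},\qquad h=n^{1-\gamma},\qquad D=n^{5/6}.$$

\begin{defi}\label{def:frame}
Let $K_0$ be the graph of pairs with codegree at least $h$ in $G$. Let $Z$ be the set of vertices with degree at least $h$ in $K_0$, and let $X=[n]\setminus Z$. The \textit{frame} of $G$ is the graph $K$ consisting of $K_0[X]$ and all pairs $zx$ with $z\in Z$, $x\in X$, and codegree at least $2\ell$.

A triple is \textit{framed} if either it lies in $X$ and contains an edge of $K$, or it has the form $zxy$ with $z\in Z$ and $zx,zy\in K$.
\end{defi}

Every edge of $K$ has codegree at least $2\ell$ in $G$, and $K[X]$ has maximum degree less than $h$.

\begin{lemma}\label{lem:frame}
We have $|Z|=O(n^{2\gamma})$ and $|K|=O(n^{1+2\gamma})$. All but $O(n^{2-\gamma/2})$ edges of $G$ are framed.
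\end{lemma}

\begin{proof}
By Lemma~\ref{lem:peel}, $|K_0|\le3|G|/h=O(n^{1+\gamma})$. Hence $|Z|\le2|K_0|/h=O(n^{2\gamma})$ and $|K|\le|K_0|+|Z|n=O(n^{1+2\gamma})$. The unframed edges inside $X$ form a $3$-graph with all codegrees less than $h$, so by Lemma~\ref{lem:spread} there are $O(n^{2-\gamma/2})$ of them. Any other unframed edge has two vertices in $Z$, or contains a pair that meets $Z$ and has codegree less than $2\ell$. There are at most $|Z|^2n+2\ell|Z|n$ such edges.
\end{proof}

For $y\in[n]$, let $L_y=\{f\in K:f\cup\{y\}\in G\}$. Given $R\subseteq[n]$, we say that distinct $f,f'\in K$ are \textit{$R$-linked} if $f,f'\in L_y$ for at least $2\ell$ vertices $y\in R$. Thus a vertex joining two linked edges has many substitutes. Our next lemma describes the resulting blow-up of the cycle.

\begin{lemma}\label{lem:forest}
Let $R\subseteq[n]$. There are no vertex-disjoint paths $P_1,\dots,P_j$ in $K$, each of length at least two and of total length $\ell$, such that the last edge of $P_i$ is $R$-linked to the first edge of $P_{i+1}$ for every $i$ modulo $j$.
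\end{lemma}

\begin{proof}
Suppose such paths exist. For each $i$, choose a new vertex $y_i$ that forms an edge of $G$ with both the last edge of $P_i$ and the first edge of $P_{i+1}$. For every other edge of the paths, choose a new vertex that forms an edge of $G$ with it. Each choice has at least $2\ell$ candidates and only $2\ell$ vertices are used in total, so this is possible. The $\ell$ resulting triples form a copy of $C_\ell^3$.
\end{proof}

The following lemma produces the constant $t$.

\begin{lemma}\label{lem:degree}
Let $R\subseteq[n]$ and $S\subseteq K$. Suppose each edge of $S$ is $R$-linked to all but fewer than $D$ of the other edges of $S$. Then
$$\sum_{x\in X}\deg_S(x)\le tn+O(n^{1-\gamma}).$$
\end{lemma}

\begin{proof}
We write linked for $R$-linked, and call a path of length two a \textit{cherry}.

\medskip
\noindent\textit{Case 1: $S[X]$ contains a cherry after the deletion of any $3\ell h$ or fewer edges.} Consider any collection of paths in $S$ with at most $\ell$ edges and $2\ell$ vertices in total. At most $2\ell h$ edges of $S[X]$ meet these paths, and at most $\ell D\le\ell h$ further edges fail to be linked to one of their edges. So $S[X]$ has a cherry which is disjoint from the paths, and whose edges are linked to all their edges.

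If $\ell=2t+2$, we can therefore choose $t+1\ge2$ cherries in turn and contradict Lemma~\ref{lem:forest}. So $\ell=2t+1$, and $t\ge2$. If $S$ contained a path of length three, we could add $t-1\ge1$ cherries to it and again contradict Lemma~\ref{lem:forest}. Hence every component of $S$ is a star or a triangle. Then $|S|\le n$, and the degree sum is at most $2n\le tn$.

\medskip
\noindent\textit{Case 2: deleting at most $3\ell h$ edges from $S$ leaves a graph $S'$ such that $S'[X]$ is a matching.} Let $x\in X$ have degree greater than $t$ in $S'$. Then we can choose $t$ neighbors $z_1,\dots,z_t\in Z$ of $x$ in $S'$, and one further neighbor $w(x)$. The \textit{type} of $x$ consists of the set $\{z_1,\dots,z_t\}$, together with $w(x)$ if $w(x)\in Z$, and with the symbol $*$ otherwise. There are at most $(|Z|+1)^{t+1}$ types.

We claim that fewer than $4\ell D$ vertices have any given type. Suppose otherwise. We choose vertices $x_1,x_2,\dots$ of this type and form the following paths, which have total length $\ell$.
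\begin{itemize}
\item If $\ell$ is odd, take $w(x_1)x_1z_1x_2$, and $x_{2i-1}z_ix_{2i}$ for $2\le i\le t$.
\item If $\ell$ is even and the type specifies a further vertex $z_{t+1}\in Z$, take $x_{2i-1}z_ix_{2i}$ for $1\le i\le t+1$.
\item If $\ell$ is even and the type has the symbol $*$, take $w(x_1)x_1z_1x_2w(x_2)$, and $x_{2i-1}z_ix_{2i}$ for $2\le i\le t$.
\end{itemize}
There are at most $\ell$ vertices $x_i$. Each lies in exactly one end edge of these paths, and every end edge arises in this way. For a given $i$, any fixed edge of $S'$ is the end edge of at most two candidates for $x_i$.

Choose the $x_i$ in turn. We require that $x_i$ is neither an earlier choice nor the partner of one in the matching $S'[X]$, and that its end edge is linked to all earlier end edges. This excludes fewer than $\ell(2+2D)\le4\ell D$ candidates. The resulting paths are vertex-disjoint and contradict Lemma~\ref{lem:forest}, which proves the claim.

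Each vertex of $X$ has degree at most $|Z|+1$ in $S'$. Therefore
$$\sum_{x\in X}\deg_S(x)\le tn+4\ell D(|Z|+1)^{t+2}+6\ell h .$$
Since $2(t+2)\le2\ell$, the middle term is $O(n^{5/6+2\ell\gamma})=O(n^{14/15})$, which is $O(n^{1-\gamma})$.
\end{proof}

\subsection{Container tools}

We begin with the containers for Theorem~\ref{thm:general}. The fingerprint below is a union of representative families in the sense of Monien \cite{Mon}. Theorem~\ref{thm:bol} was used in a related way in \cite{BDDLS} to count maximal intersecting families.

\begin{lemma}\label{lem:closure}
Let $H$ and $d$ be as in Theorem~\ref{thm:general}. There is a map $T\mapsto\Gamma(T)$ on the $r$-graphs on $[n]$ with the following property. Every $H$-free $G$ has a subgraph $T$ with $O(n^d)$ edges such that $G\subseteq\Gamma(T)$ and $\Gamma(T)$ is $H$-free.
\end{lemma}

\begin{proof}
Let $q=|V(H)|$. For an $r$-graph $T$ and a $d$-set $P$, a \textit{blocker of $P$ in $T$} is a set $Q\subseteq[n]\setminus P$ of size at most $q$ that meets every edge of $T$ containing $P$. Let $\Gamma(T)$ consist of the $r$-sets $e$ such that, for every $d$-set $P\subseteq e$, the set $e$ meets every blocker of $P$ in $T$.

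Let $G$ be $H$-free. For each $d$-set $P$, let $G_P\subseteq G$ be a minimal subgraph in which $P$ has the same blockers as in $G$. By minimality, every $e\in G_P$ contains $P$, and there is a set $Q_e\subseteq[n]\setminus P$ of size at most $q$ that misses $e$ but meets all other edges of $G_P$. Theorem~\ref{thm:bol}, applied to the pairs $(e\setminus P,Q_e)$, gives $|G_P|\le\binom{r-d+q}{q}$. Put $T=\bigcup_PG_P$, so that $|T|=O(n^d)$. Every $d$-set has the same blockers in $T$ as in $G$, and hence $G\subseteq\Gamma(T)$.

Suppose $\Gamma(T)$ contains a copy of $H$, and choose one with as few edges outside $T$ as possible. As $T$ is $H$-free, this copy has an edge $e\notin T$. Let $P\subseteq e$ be a $d$-set containing all vertices that $e$ shares with other edges of the copy, and let $Q$ be the set of vertices of the copy outside $e$. Since $e\in\Gamma(T)$ misses $Q$, the set $Q$ is not a blocker of $P$ in $T$. So some $e'\in T$ contains $P$ and misses $Q$. Replacing $e$ with $e'$ gives a copy of $H$ in $\Gamma(T)$ with fewer edges outside $T$, a contradiction.
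\end{proof}

For $r=3$ we use a version of the Kleitman--Winston algorithm \cite{KW}. It resembles the algorithm of \cite{BGW} for a single edge, whose blow-up is a star, but it applies to sparse sets as well as independent ones.

\begin{lemma}\label{lem:algorithm}
Let $B$ be a graph on $N$ vertices and let $a,D>0$. There is a map $T\mapsto S(T)$ on the subsets of $V(B)$ with the following property. Every $I\subseteq V(B)$ such that $B[I]$ has maximum degree at most $a$ has a subset $T$ such that
\begin{enumerate}[(i)]
\item $|T|\le(a+1)N/D$ and $I\subseteq T\cup S(T)$;
\item $B[S(T)]$ has maximum degree less than $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ordering of $V(B)$. Given an input $I$, start with $S=V(B)$ and $T=\emptyset$. While $B[S]$ has a vertex of degree at least $D$, let $f$ be the first such vertex and proceed as follows.
\begin{itemize}
\item[1.] If $f\notin I$, delete $f$ from $S$.
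\item[2.] If $f\in I$, add $f$ and its neighbors in $I\cap S$ to $T$. Then delete $f$ and all its neighbors from $S$.
\end{itemize}
At termination, $I\subseteq T\cup S$ and $B[S]$ has maximum degree less than $D$. Step 2 occurs at most $N/D$ times, and adds at most $a+1$ vertices to $T$ each time. Each examined vertex $f$ lies in $I$ if and only if it lies in the final set $T$. So running the algorithm with input $T$ produces the same final set $S$, and we take this set as $S(T)$.
\end{proof}

We now combine the phases into our main container lemma.

\begin{lemma}\label{lem:container}
Let $\ell\ge4$ and $\gamma=1/(20\ell)$. There is a collection $\mathcal C$ of pairs $(T,\Gamma)$ of $3$-graphs on $[n]$ such that
\begin{enumerate}[(i)]
\item every $C_\ell^3$-free $G$ on $[n]$ satisfies $T\subseteq G\subseteq T\cup\Gamma$ for some $(T,\Gamma)\in\mathcal C$;
\item $|\Gamma|\le tn^2/2+O(n^{2-\gamma})$ for every $(T,\Gamma)\in\mathcal C$;
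\item $|\mathcal C|\le2^{O(n^{2-\gamma/2}\log n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a $C_\ell^3$-free $G$, we record data in three phases.

\textit{Phase 1.} Record $Z$, the frame $K$, and the unframed edges of $G$. By Lemma~\ref{lem:frame} there are $2^{O(n^{2-\gamma/2}\log n)}$ possibilities.

\textit{Phase 2.} Start with $R=\emptyset$. While there is a vertex $y\notin R$ such that $L_y$ contains more than $n^{3/2}$ pairs of edges that are not $R$-linked, add such a vertex to $R$. A fixed pair of edges of $K$ is counted in at most $2\ell$ of these steps, because after that it is linked. Hence at the end
$$|R|\le2\ell|K|^2n^{-3/2}=O(n^{1/2+4\gamma}).$$
Record $R$, and $L_y$ for each $y\in R$. There are at most $2^{n+O(n^{3/2+6\gamma})}$ possibilities. These data determine the graph $B$ whose vertices are the edges of $K$, and in which two are adjacent when they are not $R$-linked.

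\textit{Phase 3.} Let $y\notin R$, so that $B[L_y]$ has at most $n^{3/2}$ edges. Let $E_y$ be the set of vertices of degree greater than $n^{2/3}$ in $B[L_y]$. Then $|E_y|\le2n^{5/6}$. Apply Lemma~\ref{lem:algorithm} to $B$ and $I=L_y\setminus E_y$, with $a=n^{2/3}$ and $D=n^{5/6}$. We obtain a set $T_y\subseteq L_y$ of size $O(n^{5/6+2\gamma})$ and a set $S_y=S(T_y)$, with $L_y\subseteq E_y\cup T_y\cup S_y$. Record $E_y$ and $T_y$ for all $y\notin R$. There are $2^{O(n^{11/6+2\gamma}\log n)}$ possibilities. For $y\in R$, put $S_y=\emptyset$.

Let $T$ consist of the unframed edges of $G$, the triples $f\cup\{y\}$ with $y\in R$ and $f\in L_y$, and the triples $f\cup\{y\}$ with $y\notin R$ and $f\in E_y\cup T_y$. Let $\Gamma$ consist of the framed triples $e$ such that $f\in S_y$ whenever $e=f\cup\{y\}$ with $f\in K$. Then $T\subseteq G\subseteq T\cup\Gamma$, and the recorded data determine $(T,\Gamma)$. Taking $\mathcal C$ to be the set of all pairs obtained in this way gives (i) and (iii).

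For (ii), we count the tuples $(x,f,y)$ with $f\in S_y$ and $x\in f\cap X$. Each $S_y$ satisfies the hypothesis of Lemma~\ref{lem:degree}, so there are at most $tn^2+O(n^{2-\gamma})$ such tuples. On the other hand, every $e\in\Gamma$ equals $f\cup\{y\}$ for at least two of them. Indeed, if $e\subseteq X$, we take an edge $f\subseteq e$ of $K$ with either of its ends. If $e=zxy$ with $z\in Z$, we take $(x,zx,y)$ and $(y,zy,x)$. This proves (ii).
\end{proof}

Lemma~\ref{lem:spread} fails for $\ell=3$, so the triangle needs a different second phase. After recording the pairs of large codegree, we encode nearly all of the $3$-graph by a digraph.

\begin{lemma}\label{lem:triangle}
Let $m_n$ be the number of digraphs on $[n]$ with no directed cycle of length three. Then $\forb(n,C_3^3)\le2^{o(n^2)}m_n$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge9$, and let $G$ be $C_3^3$-free. Call a pair \textit{heavy} if its codegree is at least $k$, and let $J$ be the graph of heavy pairs. By Lemma~\ref{lem:peel}, $|J|\le9n^2/k$. A heavy pair can always be given a new third vertex, so we have the following rule.
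\begin{quote}
$(\ast)$ There is no $3$-set $U$ whose non-heavy pairs can be extended to edges of $G$ by distinct vertices outside $U$.
\end{quote}
In particular, $J$ is triangle-free. Let $G_i$ be the set of edges of $G$ with exactly $i$ heavy pairs, so that $G=G_0\cup G_1\cup G_2$.

\textit{Step 1: counting $G_0$.} Each edge of $G_0$ shares a pair with fewer than $3k$ edges of $G_0$, itself included. So $G_0$ has a subgraph with at least $|G_0|/(3k)$ edges and all codegrees at most one. Theorem~\ref{thm:RS} gives $|G_0|=o(n^2)$, and hence there are $2^{o(n^2)}$ possibilities for the shadow of $G_0$. By $(\ast)$, a triangle of this shadow is either an edge of $G_0$ or lies in the union of two edges of $G_0$ that share a pair. So the shadow has $O(k|G_0|)=o(n^2)$ triangles. As $G_0$ is a set of such triangles, there are $2^{o(n^2)}$ possibilities for $G_0$.

\textit{Step 2: encoding $G_1\cup G_2$.} Call a pair $xy$ \textit{special} if $x$ and $y$ have a common neighbor $c$ in $J$. A special pair is not heavy, and by $(\ast)$ the only edge of $G$ that can contain it is $xyc$. We define a digraph $\vec G$ as follows.
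\begin{itemize}
\item For each edge of $G_2$, with special pair $xy$ and $x<y$, add the arc $x\to y$.
\item For each edge $xay\in G_1$, with heavy pair $xa$, add the arcs $y\to x$ and $y\to a$.
\end{itemize}
Arcs of the second kind lie on pairs that are neither heavy nor special. Every arc extends to an edge of $G$ by a third vertex that is adjacent in $J$ to the head of the arc. We call such a vertex a \textit{witness} of the arc.

We claim that $J$ and $\vec G$ determine $G_1$ and $G_2$. The arcs on special pairs determine $G_2$. For $G_1$, it suffices to show that if $xa\in J$, and $y\to x$ and $y\to a$ are arcs of the second kind, then $xay\in G$. Suppose $xay\notin G$. Then witnesses of the two arcs lie outside $\{x,a,y\}$. They are distinct because $J$ is triangle-free. This contradicts $(\ast)$.

\textit{Step 3: $\vec G$ has no directed triangle.} Suppose $y\to x$, $x\to u$, and $u\to y$ are arcs with witnesses $a$, $b$, and $c$, respectively. Then $xa,ub,yc\in J$. No pair inside $\{x,y,u\}$ is heavy, so $a,b,c\notin\{x,y,u\}$. By $(\ast)$ two of the witnesses coincide, and by cyclic symmetry we may assume $a=b$.

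If also $c=a$, then all three pairs inside $\{x,y,u\}$ are special. This is impossible, since arcs on special pairs go from smaller to larger vertices. So $c\ne a$. Now consider $U=\{y,u,a\}$. The pair $ua$ is heavy, the pair $ya$ is extended by $x$, and the pair $uy$ is extended by $c$. As $x$ and $c$ are distinct and outside $U$, this contradicts $(\ast)$.

There are at most $(ek/9)^{9n^2/k}$ choices for $J$. Hence $\forb(n,C_3^3)\le(ek/9)^{9n^2/k}2^{o(n^2)}m_n$ for every fixed $k\ge9$, and letting $k\to\infty$ proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $G$ is a maximal $H$-free $r$-graph, then Lemma~\ref{lem:closure} gives $G=\Gamma(T)$ for some $T$ with $O(n^d)$ edges. There are $2^{O(n^d\log n)}$ choices for $T$. Every $H$-free $r$-graph lies in a maximal one, which has at most $2^{\ex(n,H)}$ subgraphs.
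\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from \eqref{eq:ex}. For $r\ge4$, Theorem~\ref{thm:general} with $d=2$ gives
$$\forb(n,C_\ell^r)\le2^{\ex(n,C_\ell^r)+O(n^2\log n)},$$
and the upper bound follows from \eqref{eq:ex}. For $r=3$ and $\ell\ge4$, Lemma~\ref{lem:container} gives
$$\forb(n,C_\ell^3)\le\sum_{(T,\Gamma)\in\mathcal C}2^{|\Gamma|}\le2^{tn^2/2+O(n^{2-\gamma/2}\log n)}.$$
For $r=\ell=3$ we have $t=1$, and Lemma~\ref{lem:triangle} together with Theorem~\ref{thm:KOTZ} gives $\forb(n,C_3^3)\le2^{n^2/2+o(n^2)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}

For a $t$-set $L$, let $\mathcal S_L$ be the family of $r$-sets that meet $L$. Then $|\mathcal S_L|=s=(t+o(1))\binom n{r-1}$. If $\ell$ is odd, consider the $r$-graphs $\mathcal S_L$. If $\ell$ is even, consider the $r$-graphs $\mathcal S_L\cup\{e:P\subseteq e\}$, where $P$ is a pair disjoint from $L$.

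All of these are $C_\ell^r$-free, since at most $2t$ edges of a linear cycle meet $L$ and at most one contains $P$. They have equal sizes, there are polynomially many of them, and each has $\Omega(n^{r-2})$ edges outside any other. By inclusion--exclusion, the number of $r$-graphs contained in at least one of them is given by the formula in Theorem~\ref{thm:typical}.

Let $i_n=1$ if $\ell$ is odd, and let $i_n$ be the number of $2$-intersecting $r$-graphs on $n-t$ vertices if $\ell$ is even. By Theorem~\ref{thm:BDDLS}, both the formula and the structural statement follow once we show that
\begin{equation}\label{eq:goal}
\forb(n,C_\ell^r)\le(1+o(1))\binom nt2^si_n .
\end{equation}

Given $G$ and $L$, call a vertex $x\notin L$ \textit{bad} if there are $z\in L$ and a set $Q$ of at most $r\ell$ vertices, disjoint from $\{x,z\}$, that meets every edge of $G$ containing $\{x,z\}$. The other vertices outside $L$ are \textit{good}.

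Suppose we specify a set $Y$ of $b$ bad vertices, together with $z$ and $Q$ for each of them. This can be done in $n^{O(b)}$ ways. Each vertex of $Y$ then excludes at least $\binom{n-r\ell-2}{r-2}$ members of $\mathcal S_L$ from $G$, and each member is excluded at most $r$ times. So there is a constant $c>0$ such that, for every $L$ and $b$,
\begin{equation}\label{eq:bad}
\text{the pair $(Y,G\cap\mathcal S_L)$ has at most }2^{s-cbn^{r-2}}\text{ possibilities.}
\end{equation}
By Theorem~\ref{thm:main}, there is a constant $A>0$ such that $\forb(m,C_\ell^r)\le2^{Am^{r-1}}$ for all $m$. Put $\varepsilon=\min\{1/2,\,c/(2^{r+1}A)\}$.

We first show that all but $o(2^s)$ of the $C_\ell^r$-free $r$-graphs have at most $\varepsilon n$ bad vertices with respect to some $L$. By Theorem~\ref{thm:stab} there is $\delta>0$ such that every $C_\ell^r$-free $\Gamma$ with at least $(t-\delta)\binom n{r-1}$ edges has a $t$-set $L$ meeting all but at most $c\varepsilon n^{r-1}/2$ of its edges. By Theorem~\ref{thm:general} there are $2^{o(n^{r-1})}$ maximal $C_\ell^r$-free $r$-graphs $\Gamma$. Those with fewer than $(t-\delta)\binom n{r-1}$ edges have $o(2^s)$ subgraphs in total. For each of the others, fix such a set $L$. By \eqref{eq:bad} with $b=\lceil\varepsilon n\rceil$, at most $2^{s-c\varepsilon n^{r-1}/2}$ of its subgraphs have more than $\varepsilon n$ bad vertices. Summing over $\Gamma$ again gives $o(2^s)$.

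Now fix $L=\{z_1,\dots,z_t\}$. We count the $C_\ell^r$-free $G$ whose set $Y$ of bad vertices has size $b\le\varepsilon n$. Split the edges of $G$ that avoid $L$ into $G'$, those with at most one good vertex, and $G''$, those with at least two.

If $b=0$, then $G'$ is empty. If $b\ge1$, partition the good vertices into at most $2n/b$ sets of size at most $b$. Each edge of $G'$ lies in the union of $Y$ with one of these sets. As $r\ge4$, the number of choices for $G'$, given $Y$, is at most
$$2^{A(2b)^{r-1}\cdot2n/b}=2^{2^rAb^{r-2}n}\le2^{cbn^{r-2}/2}.$$

We claim that $G''$ is empty if $\ell$ is odd, and $2$-intersecting if $\ell$ is even. Otherwise we have one of the following cyclic sequences of $\ell$ vertices. In each of them, the $u_i$ are distinct good vertices outside the specified edges.
\begin{itemize}
\item If $\ell$ is odd and $e\in G''$, choose distinct good $x,y\in e$ and take $x,y,z_1,u_1,z_2,\dots,u_{t-1},z_t$.
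\item If $\ell$ is even and $e,e'\in G''$ meet only in $w$, choose good $x\in e\setminus\{w\}$ and $y\in e'\setminus\{w\}$, and take $x,w,y,z_1,u_1,z_2,\dots,u_{t-1},z_t$.
\item If $\ell$ is even and $e,e'\in G''$ are disjoint, choose distinct good $x,y\in e$ and $x',y'\in e'$, and take $x,y,z_1,x',y',z_2,u_2,\dots,u_{t-1},z_t$. This uses $t\ge2$.
\end{itemize}
Every consecutive pair that does not lie in $e$ or $e'$ consists of a good vertex and a vertex of $L$. By the definition of good, we can extend these pairs in turn to edges of $G$ that avoid all other vertices used. Together with the specified edges, this gives a copy of $C_\ell^r$, a contradiction. So there are at most $i_n$ choices for $G''$.

Combining these bounds with \eqref{eq:bad}, we obtain
$$\forb(n,C_\ell^r)\le o(2^s)+\binom nt2^si_n\sum_{b\ge0}2^{-cbn^{r-2}/2}=(1+o(1))\binom nt2^si_n .$$
This is \eqref{eq:goal}, and the proof is complete. \qed

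\end{document}
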